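\documentclass[12pt, leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{The obstructions realized by norm and multinorm equations}
\author{Claude}
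\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a global field. We show that every everywhere locally soluble torsor under a $k$-torus is dominated by an everywhere locally soluble variety $N_{K/k}(x)=c$, with $K/k$ Galois. Over number fields the same holds for torsors under all connected linear algebraic groups. We also prove an existence theorem for systems of multinorm equations: the subgroups of $k^\times$ which occur as their sets of soluble right hand sides are exactly those defined by a reciprocity law. Those of finite index correspond to finite groups of class functions on the absolute Galois group which are homomorphisms on every decomposition group, taken modulo characters.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a finite \'etale algebra over a global field $k$, and let $c\in k^\times$. The equation
\begin{equation}\label{e:norm}
N_{L/k}(x)=c
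\end{equation}
defines a torsor $X_c$ under the multinorm-one torus $T_{L/k}$. The failure of the Hasse principle for these equations is measured by the finite group $\sha^1(k,T_{L/k})$.

This group has been computed in many cases. The case of a Galois field extension is due to Tate (\cite{CF} Ch. VII, 11.4), and other field extensions are studied in \cite{DP}. For several factors see \cite{PoR}, \cite{DW} and \cite{BLP}. Lee \cite{Le} determined the group for all products of cyclic extensions, and Macedo \cite{Ma} gave a group-theoretic formula valid for every $L$. These papers start from an equation and compute its obstruction. We consider the inverse problem: \emph{which obstructions occur?} We answer it in two senses.

The first answer is that equation (\ref{e:norm}), for a single Galois field extension, already accounts for all tori. Let $X$ be a torsor under a torus, with points in every completion of $k$. We prove that there are a finite Galois extension $K/k$, an element $c$ which is a local norm from $K$ everywhere, and a dominant rational map
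\[
\{N_{K/k}(x)=c\}\dashrightarrow X
\]
(Theorem \ref{universality}). Over a number field this also holds for torsors under connected linear algebraic groups, and for homogeneous spaces of $\SL_m$ with connected or finite abelian stabilizers. Thus every counterexample to the Hasse principle in these classes is dominated by a counterexample to the Hasse norm principle.

The second answer describes the possible sets of soluble right hand sides. Consider an equation
\begin{equation}\label{e:system}
\lambda(x)=c,\qquad x\in E,
\end{equation}
where $E$ is a $k$-torus and $\lambda$ is a primitive character of $E$. Every torus is the kernel of a homomorphism between quasi-trivial tori, so (\ref{e:system}) is a system of multinorm equations. We call $\lambda(E(k))$ a \emph{toric subgroup} of $k^\times$. Theorem \ref{existence} determines all toric subgroups.

For subgroups of finite index the result resembles the existence theorem of class field theory. Let $q:\Gal(k_s/k)\to\rat/\ent$ be a locally constant class function whose restriction $q_v$ to every decomposition group is a homomorphism. By local reciprocity it defines a character
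\[
\varphi_q(c)=\sum_v q_v(c)
\]
of $k^\times$, which vanishes exactly when $q$ is a homomorphism. Then \emph{a subgroup of finite index of $k^\times$ is toric if and only if it is the common kernel of finitely many $\varphi_q$} (Corollary \ref{finite index}). For instance, there are sets of prime numbers of density arbitrarily close to $1$ such that a fixed system (\ref{e:system}) is soluble over $\rat$ exactly when $c$ has an even number of prime factors in the set.

The first example of a character $\varphi_q$ is due to Serre and Tate (\cite{CF} Exercise 5). The passage from an equation to its reciprocity law rests on classical duality, and the characters which appear there are those used to write down Brauer classes in \cite{We} and \cite{HWW} \S 2. What is new is the converse. It requires systems, since it is false for single multinorm equations (Example \ref{ex:bicyclic}). The different question of when a field is determined by its norm group is studied in \cite{Stern} and \cite{Lo}. The results closest to Theorem \ref{universality} that we know are the realization of algebraic Tate-Shafarevich groups of lattices over suitable number fields in \cite{BP}, and the counterexamples to the Hasse norm principle built from semidirect products in \cite{Ok}. Theorem \ref{universality} concerns the Hasse principle only. We prove no analogue for weak approximation, nor for homogeneous spaces of arbitrary groups.

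Section 2 fixes the notation. Section 3 recalls duality for tori, and Section 4 proves two lemmas on cyclic extensions. Theorem \ref{universality} is proved in Section 5, which does not use Section 4. Reciprocity laws are defined in Section 6, and the existence theorem is proved in Section 7. Section 8 contains examples.

\section{Notation and definitions}

Let $k_s$ be a separable closure of $k$. We write $\Gamma_F=\Gal(k_s/F)$ and $\Gamma=\Gamma_k$. For each place $v$ we fix a decomposition group $\Gamma_v\subseteq\Gamma$. For an \'etale $k$-algebra $L$ we set $L_v=L\otimes_kk_v$, and we denote the id\`ele class group by $C_L$. For a Galois module $B$, the group $\sha^i(k,B)$ is the kernel of $H^i(k,B)\to\prod_vH^i(k_v,B)$. We use the same notation for $H^1$ of an algebraic group. A variety is \emph{locally soluble} if it has a $k_v$-point for every $v$.

Set $\fX(F)=H^1(F,\rat/\ent)$. By class field theory we identify $\fX(k_v)$ and $\fX(k)$ with the groups of continuous characters of finite order of $k_v^\times$ and of $C_k$. Restriction to a finite extension then corresponds to composition with the norm. For $\chi\in\fX(k)$ and $c\in k^\times$, the cyclic algebra $(\chi,c)$ has local invariants $\chi_v(c)$, and $\sum_v\chi_v(c)=0$.

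A \emph{class function} on $\Gamma$ is a locally constant function invariant under conjugation. It factors through a finite quotient of $\Gamma$.

For a finite Galois extension $M/k$, let $\cN_M^{\loc}$ be the group of $c\in k^\times$ which lie in $N_{M/k}(M_v^\times)$ for all $v$. Thus $\sha^1(k,T_{M/k})=\cN_M^\loc/N_{M/k}(M^\times)$.

\begin{defn}
A subgroup $\cN\subseteq k^\times$ is \emph{toric} if $\cN=\lambda(E(k))$ for a surjective homomorphism of $k$-tori $\lambda:E\to\Gm$ whose kernel is a torus.
\end{defn}

Finite products and finite intersections of toric subgroups are toric. For these one takes the product of the tori, respectively their fibre product over $\Gm$.

\begin{defn}
Let $L=\prod_iK_i$ be a product of finite separable extensions of $k$. Let $a_i$ be positive integers with greatest common divisor $1$. We call
\[
\nu(x)=\prod_iN_{K_i/k}(x_i)^{a_i}
\]
a \emph{weighted multinorm} on $L$.
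\end{defn}

The kernel $T_\nu$ of $\nu:\rR_{L/k}(\Gm)\to\Gm$ is a torus, so $\nu(L^\times)$ is toric.

\section{Preliminaries on algebraic tori}

Let $T$ be a $k$-torus with character group $\hat T$ and cocharacter group $Y$. We use the following standard facts.

\begin{itemize}
\item[(T1)] There is a functorial perfect pairing of finite groups
\[
\sha^1(k,T)\times\sha^2(k,\hat T)\to\rat/\ent
\]
(Poitou-Tate, \cite{NSW} VIII \S 6).
\item[(T2)] For tori split by a fixed finite Galois extension with group $\Delta$, there is a functorial surjection $H_1(\Delta,Y)\to\sha^1(k,T)$ (Tate-Nakayama; see \cite{PlR} \S 6.3). It is the cup product with the fundamental class, followed by a connecting map.
\item[(T3)] There is an exact sequence of tori $1\to Q\to R\to T\to1$ with $R$ quasi-trivial, $H^1(k,Q)$ finite, and $H^1(k_v,Q)=0$ for archimedean $v$ (a flasque resolution, \cite{CTS}).
\item[(T4)] $H^3(k,\ent)=0$ (Tate, see \cite{Se} \S 6).
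\item[(T5)] If $R$ is quasi-trivial, then $\sha^2(k,R)=0$, and $H^1(F,R)=0$ for all fields $F\supseteq k$.
\end{itemize}

The next proposition is an explicit form of (T1). Let $\nu$ be a weighted multinorm on $L=\prod K_i$. Let $\Psi$ be the group of $\psi\in\bigoplus_i\fX(K_i)$ with the following property: for every $v$ there is $\varphi_v\in\fX(k_v)$ such that
\begin{equation}\label{e:local}
\psi_v=\varphi_v\circ\nu\quad\text{on }L_v^\times .
\end{equation}
For almost all $v$ the map $\nu$ is surjective on units, so almost all $\varphi_v$ are unramified.

\begin{prop}\label{duality}
The group $\Psi/\nu^*\fX(k)$ is finite. Suppose that $c\in k^\times$ lies in $\nu(L_v^\times)$ for all $v$. Then $c\in\nu(L^\times)$ if and only if $\sum_v\varphi_v(c)=0$ for every $\psi\in\Psi$.
\end{prop}

\begin{proof}
Consider the sequence $0\to\ent\to\bigoplus_i\ent[\Gamma/\Gamma_{K_i}]\to\hat T_\nu\to0$. By (T4) it gives $H^2(k,\hat T_\nu)=(\bigoplus_i\fX(K_i))/\nu^*\fX(k)$. The same sequence over $k_v$ shows that $\sha^2(k,\hat T_\nu)=\Psi/\nu^*\fX(k)$.

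An element $c$ as in the statement is $\nu(x)$ for an id\`ele $x$ of $L$, and $\sum_v\varphi_v(c)=\psi(x)$. Modulo $\nu(L^\times)$, these elements form $\sha^1(k,T_\nu)$. So we obtain a pairing of $\sha^1(k,T_\nu)$ with $\Psi/\nu^*\fX(k)$.

Suppose that $\psi$ pairs trivially with every $c$. Then $\psi$ vanishes on the kernel of $\nu:C_L\to C_k$. This map is open and its image has finite index. Hence $\psi=\chi\circ\nu$ for some $\chi\in\fX(k)$. The two groups have the same finite order by (T1), so the pairing is perfect.
\end{proof}

\section{Preliminaries on cyclic extensions}

The first lemma provides finitely many fields which have large local degrees at some given places, while almost every place has an extension of degree one to at least one of them.

\begin{lemma}\label{local degrees}
Let $M/k$ be a finite Galois extension, $S_1$ a finite set of finite places, and $n\geq1$. There is a finite Galois extension $M'/k$ containing $M$ with the following property. For every cyclic subgroup $C\subseteq\Gal(M'/k)$, all local degrees of $(M')^C/k$ above $S_1$ are divisible by $n$.
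\end{lemma}

\begin{proof}
Let $v\in S_1$ and let $\ell^r$ be a prime power dividing $n$. There is a finite Galois extension of $k_v$ whose group $D$ has a normal subgroup $B$ mapping onto $(\ent/\ell^r)^2$. If $\ell\ne\mathrm{char}(k)$, adjoin to $k_v(\mu_{\ell^r})$ the $\ell^r$-th roots of all its elements. If $\ell=\mathrm{char}(k)$, use local class field theory.

For a cyclic subgroup $C\subseteq D$, the index $[D:C]$ is divisible by $[B:B\cap C]$, hence by $\ell^r$. The same then holds for cyclic subgroups of any finite group which maps onto $D$. By Krasner's lemma we can choose $M'\supseteq M$ whose completions contain all these local extensions. A local degree of $(M')^C$ is the index of a cyclic subgroup in a decomposition group of $M'/k$. The lemma follows.
\end{proof}

The second lemma is in the spirit of Tate's lemma on symbols with a prescribed entry (\cite{Ta} \S 5). Here we prescribe the local characters, and not only the local invariants.

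\begin{lemma}\label{slot}
Let $S$ be a finite set of places containing the archimedean ones, and let $n\geq1$. Let $c$ be an $S$-unit with $v_1(c)=1$ for some finite place $v_1\in S$. If $k$ is a number field, assume that $v_1\nmid2n$. For $v\in S$ let $\theta_v\in\fX(k_v)$ be killed by $n$, and suppose that $\sum_{v\in S}\theta_v(c)=0$.

Then there is $\chi\in\fX(k)$ with $\chi_v=\theta_v$ for $v\in S$ and $\chi_v(c)=0$ for $v\notin S$.
\end{lemma}

\begin{proof}
Let $\theta$ be the character $\sum_{v\in S}\theta_v$ of $\cO_S^\times$. It suffices to find finitely many places $w\notin S$ and characters $\theta_w$ of $\cO_w^\times$ such that
\begin{equation}\label{e:aux}
\theta_w(c)=0\ \text{ for each }w,\qquad \theta+\sum_w\theta_w=0\ \text{ on }\cO_S^\times .
\end{equation}
Indeed, the $\theta_v$ and $\theta_w$ then define a character of finite order of
\[
\Big(\prod_{v\in S}k_v^\times\times\prod_{v\notin S}\cO_v^\times\Big)\Big/\cO_S^\times .
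\]
This is an open subgroup of finite index of $C_k$, and any extension $\chi$ of the character works. By primary decomposition we may treat the following two cases separately.

\noindent\textbf{Case 1.} $n$ is a power of $p=\mathrm{char}(k)>0$. Take any $w\notin S$. As $k_w/k$ is separable, $\cO_S^\times/\cO_S^{\times n}$ embeds in the profinite group $\cO_w^\times/\cO_w^{\times n}$. Let $\theta_w$ be a continuous extension of $-\theta$. Then $\theta_w(c)=-\theta(c)=0$.

\noindent\textbf{Case 2.} $n$ is invertible in $k$. Set $m=2n$ for a number field and $m=n$ for a function field. Write $\cO_S^\times=c^\ent\times U$, where $U$ is the kernel of $v_1$. Let $W$ be the set of places $w\notin S$ at which $c$ is an $m$-th power.

Suppose that $u\in U$ is an $m$-th power at every $w\in W$. We claim that $u\in U^n$. The Galois extension $k'=k(\mu_m,U^{1/m})$ is unramified at $v_1$, while $k(c^{1/m})$ is totally ramified at $v_1$. So every $\sigma\in\Gal(k'/k)$ extends to an automorphism of $k'(c^{1/m})$ fixing $c^{1/m}$. By Chebotarev's theorem, $\sigma$ is a Frobenius element at some $w\in W$. Hence $\sigma$ fixes an $m$-th root of $u$. As $\sigma$ is arbitrary, $u$ is an $m$-th power in almost all completions. The Grunwald-Wang theorem (\cite{AT} Ch. X, Thm. 1) now gives $u\in k^{\times n}$, which proves the claim.

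Since $U/U^m$ is finite, there is a finite set $W_0\subseteq W$ such that the kernel of $U\to\prod_{w\in W_0}\cO_w^\times/\cO_w^{\times m}$ lies in $U^n$. Hence $-\theta|_U$ is induced by a character $(\theta_w)_{w\in W_0}$ of this product. Each $\theta_w$ kills $c$, and so does $\theta$. This gives (\ref{e:aux}).
\end{proof}

\section{Norm equations and homogeneous spaces}

In this section $X_c$ denotes the variety $N_{K/k}(x)=c$, for a finite Galois extension $K/k$.

\subsection{Torsors under tori}

\begin{prop}\label{tori}
Let $T$ be a $k$-torus. There are Galois extensions $K/k$ of arbitrarily large degree and surjective homomorphisms
\[
\rho:\sha^1(k,T_{K/k})\to\sha^1(k,T)
\]
such that $\rho([X_c])$ becomes trivial over $k(X_c)$ for every $c\in\cN_K^\loc$.
\end{prop}

\begin{proof}
Let $M/k$ be a Galois extension splitting $T$, with group $G$ of order $n\geq2$. Choose an exact sequence
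\[
0\to Z\to P\to Y\to0,
\]
where $Y$ is the cocharacter group of $T$ and $P$ is a free $\ent[G]$-module of finite rank. Set $Z_1=\frac1nZ\subseteq P\otimes\rat$ and $A=Z_1/Z$. We can make $A$ as large as we like by enlarging $P$.

Set $\Delta=A\rtimes G$. A split embedding problem with finite abelian kernel over a Hilbertian field has a proper solution (\cite{FJ} Prop. 16.4.5). So there is a Galois extension $K/k$ with group $\Delta$ and with $K^A=M$, compatibly with the projection $\Delta\to G$.

The cocharacter group of $T_{K/k}$ is the augmentation ideal $I$ of $\ent[\Delta]$. Define
\[
\sigma:I\to A,\qquad\sigma(ag-1)=a\quad(a\in A,\ g\in G).
\]
This map is surjective. It is $\Delta$-equivariant because $ag\mapsto a$ is a crossed homomorphism. Inside $(P\otimes\rat)\times I$ consider the lattices
\[
Z'=\{(z,i)\in Z_1\times I\mid z\bmod Z=\sigma(i)\},\qquad Y'=P+Z'.
\]
They fit in exact sequences of $\Delta$-modules
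\begin{gather}
0\to P\to Y'\to I\to0,\label{e:s1}\\
0\to Z'\to Y'\to Y\to0,\label{e:s2}\\
0\to Z\to Z'\to I\to0.\label{e:s3}
\end{gather}

We claim that the map of coinvariants $Z_G\to Z'_\Delta$ kills the $n$-torsion of $Z_G$. The sequence (\ref{e:s3}) is the pull-back of $0\to Z\to Z_1\to A\to0$ along $\sigma$. So its connecting map is the composite
\[
H_1(\Delta,I)\to H_1(G,I_A)\to H_1(G,A)\to Z_G .
\]
The first map is surjective by the Hochschild-Serre sequence. The second is surjective because $\sigma:I_A\to A$ has the $G$-equivariant additive section $a\mapsto a-1$. The image of the third is the kernel of $Z_G\to(Z_1)_G$, which is the $n$-torsion of $Z_G$. This proves the claim.

The connecting map $H_1(\Delta,Y)\to Z'_\Delta$ of (\ref{e:s2}) factors through the kernel of $Z_G\to P_G$. This kernel is $H_1(G,Y)$, which is killed by $n$. By the claim the connecting map is zero. Hence $H_1(\Delta,Y')\to H_1(\Delta,Y)$ is surjective. Let $T'$ be the torus with cocharacter group $Y'$. By (T2) the map $\sha^1(k,T')\to\sha^1(k,T)$ is surjective.

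By (\ref{e:s1}), the torus $T'$ is an extension of $T_{K/k}$ by a quasi-trivial torus. By (T5), the map $H^1(F,T')\to H^1(F,T_{K/k})$ is injective for every field $F\supseteq k$, and it induces an isomorphism $\sha^1(k,T')\simeq\sha^1(k,T_{K/k})$. This defines $\rho$. The class $[X_c]$ vanishes over $k(X_c)$. So does its lift to $H^1(k,T')$, and hence so does $\rho([X_c])$.
\end{proof}

\subsection{Reduction to tori}

In this subsection $k$ is a number field. We use weak approximation for maximal tori (\cite{PlR} \S 7.1, Cor. 3): given maximal $k_v$-tori of a connected reductive $k$-group at finitely many places $v$, there is a maximal $k$-torus which is conjugate to them over each of these $k_v$.

\begin{prop}\label{groups}
Let $H$ be a connected linear algebraic group over $k$. There is a homomorphism from a $k$-torus $T$ to $H$ such that $\sha^1(k,T)\to\sha^1(k,H)$ is surjective.
\end{prop}

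\begin{proof}
We may replace $H$ by a Levi subgroup, and then by a central extension with quasi-trivial kernel and simply connected derived group. The resulting map on $\sha^1$ is surjective by (T5). Now set $D=H/H^{\mathrm{der}}$. The map $\sha^1(k,H)\to\sha^1(k,D)$ is bijective, as a consequence of the Hasse principle for simply connected groups (\cite{Ko} \S 4.3, \cite{PlR} Thm. 6.6).

A root of $H$ can be twice a character only if it is a long root of a factor of type $C_r$, with $r\geq1$. The character group then contains the weight lattice of this factor, so the factor is a direct factor of $H$ over $k_s$. The product of all such factors is a simply connected direct factor of $H$ over $k$, and its $\sha^1$ is trivial. So we may assume that there are no such factors.

There is a maximal $k$-torus $T$ such that the image of $\Gamma$ in $\mathrm{Aut}(\hat T)$ contains the Weyl group $W$. We recall the standard argument. For each conjugacy class of $W$, choose a new place where $H$ splits and an unramified maximal torus whose Frobenius lies in that class. Approximate these tori by $T$. The image of $\Gamma$ meets $W$ in a subgroup which meets every conjugacy class, and such a subgroup is all of $W$.

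Let $Y$ be the cocharacter group of $T$. For each root $\alpha$ we have $\langle\alpha,Y\rangle=\ent$, so $(1-s_\alpha)Y=\ent\alpha^\vee$. Hence $Y_W$ is the cocharacter group of $D$. Let $\Gamma_0$ be the normal subgroup of elements of $\Gamma$ which act on $Y$ through $W$. Then
\[
\hat D\otimes\rat/\ent=(\hat T\otimes\rat/\ent)^{\Gamma_0}.
\]
A class in $\sha^2(k,\hat D)=\sha^1(k,\hat D\otimes\rat/\ent)$ vanishes on $\Gamma_0$ by Chebotarev's theorem. So it comes from $H^1(\Gamma/\Gamma_0,(\hat T\otimes\rat/\ent)^{\Gamma_0})$. Inflation is injective on $H^1$, so $\sha^2(k,\hat D)\to\sha^2(k,\hat T)$ is injective. By (T1) the map $\sha^1(k,T)\to\sha^1(k,D)$ is surjective, and the proposition follows.
\end{proof}

\begin{prop}\label{stabilizers}
Let $X$ be a locally soluble homogeneous space of $\SL_m$ whose geometric stabilizer is connected or finite abelian. There are a $k$-torus $T$ and $\alpha\in\sha^1(k,T)$ such that $X(F)\neq\emptyset$ for every field $F\supseteq k$ with $\alpha_F=0$.
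\end{prop}

\begin{proof}
Let $\eta$ be the Springer class of $X$ in nonabelian $H^2$. As $H^1(F,\SL_m)=1$, we have $X(F)\ne\emptyset$ if and only if $\eta_F$ is neutral (\cite{Bo} \S 7).

It suffices to find a $k$-group $Q$ of multiplicative type and $\beta\in\sha^2(k,Q)$ such that $\eta_F$ is neutral whenever $\beta_F=0$. Indeed, embed $Q$ in a quasi-trivial torus, with quotient $T$. By (T5), $\beta$ is the image of a class $\alpha\in\sha^1(k,T)$.

If the stabilizer is finite abelian, take for $Q$ its canonical $k$-form and set $\beta=\eta$.

Suppose that the stabilizer is connected. We use the following facts from \cite{Bo} \S\S 1--4. Neutrality is unchanged by passing to the reductive quotient of the band. A connected reductive band is represented by a quasi-split $k$-group $H$, with centre $Z$ say. The class $\eta$ differs from the neutral class of $H$ by a unique $z\in H^2(k,Z)$. Finally, $\eta_F$ is neutral if and only if $z_F$ comes from $H^1(F,H/Z)$.

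We have $z_v=0$ for almost all $v$. At each of the other places, $z_v$ comes from a class in $H^1(k_v,H/Z)$. Every class of a quasi-split semisimple group over a perfect field comes from a maximal torus (\cite{St} Thm. 11.1). So $z_v$ dies in $H^2(k_v,Q_v)$ for some maximal torus $Q_v$ of $H_{k_v}$. Let $Q$ be a maximal $k$-torus approximating the $Q_v$, and let $\beta\in\sha^2(k,Q)$ be the image of $z$. If $\beta_F=0$, then $z_F$ comes from $H^1(F,Q/Z)$, so $\eta_F$ is neutral.
\end{proof}

\subsection{Domination by a norm equation}

\begin{theo}\label{universality}
Let $k$ be a global field and let $X$ be a locally soluble $k$-variety. Assume one of the following.
\begin{enumerate}
\item $X$ is a torsor under a torus.
\item $k$ is a number field and $X$ is a torsor under a connected linear algebraic group.
\item $k$ is a number field and $X$ is a homogeneous space of $\SL_m$ whose geometric stabilizer is connected or finite abelian.
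\end{enumerate}
Then there are a finite Galois extension $K/k$, an element $c\in\cN_K^\loc$ and a dominant rational map $X_c\dashrightarrow X$. If $X(k)=\emptyset$, then $c$ is not a norm from $K$.
\end{theo}

\begin{proof}
By Propositions \ref{groups} and \ref{stabilizers}, there are a torus $T$ and $\alpha\in\sha^1(k,T)$ such that $X$ has a point over every field which splits $\alpha$. By Proposition \ref{tori}, there are $K$ and $c\in\cN_K^\loc$ with $\dim X_c\geq\dim X$, and a rational map $f:X_c\dashrightarrow X$.

It remains to make $f$ dominant. Let $H$ be the group acting on $X$. There is a smooth morphism $u:U\to H$, with $U$ a dense open subset of an affine space $\mathbb A^r$. In case (1) this follows from (T3). In the other cases it follows from the unirationality of $H$ in characteristic $0$.

Choose $a\in U(k)$, and a closed point $x$ in the domain of $f$ with separable residue field. As $X_c$ is affine, there is a $k$-morphism $h:X_c\to\mathbb A^r$ with $h(x)=a$ and with any prescribed differential at $x$. The differential of $(u\circ h)\cdot f$ at $x$ has the form $s\circ dh+t$. Here $s$ and $t$ do not depend on $dh$, and $s$ is surjective. As $\dim X_c\geq\dim X$, we can choose $dh$ so that $s\circ dh+t$ is surjective. Then $(u\circ h)\cdot f$ is dominant.

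If $c$ is a norm from $K$, then $X_c(k)$ is Zariski dense in $X_c$, and so $X(k)\ne\emptyset$.
\end{proof}

\section{Reciprocity laws}

\begin{defn}\label{law}
A \emph{reciprocity law} with values in $V=(\rat/\ent)^r$ consists of class functions $d:\Gamma\to\ent_{>0}$ and $q:\Gamma\to V$, continuous homomorphisms $\varphi_v:\Gamma_v\to V$ for all $v$, and a finite set $S$ of finite places. They must satisfy the following.
\begin{itemize}
\item[(R1)] $d(1)=1$, and $d(g^j)$ divides $d(g)$ for all $g\in\Gamma$ and $j\in\ent$.
\item[(R2)] $d(g)\varphi_v(g)=q(g)$ for all $v$ and all $g\in\Gamma_v$.
\end{itemize}
Let $U_v\subseteq k_v^\times$ correspond, under local reciprocity, to the subgroup of $\Gamma_v^{\mathrm{ab}}$ generated by the $g^{d(g)}$ with $g\in\Gamma_v$. The group \emph{defined by the law} is
\[
\Big\{c\in k^\times\ \Big|\ c\in U_v\text{ for all }v\notin S,\text{ and }\sum_v\varphi_v(c)=0\Big\}.
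\]
\end{defn}

Let $M/k$ be a finite Galois extension such that $d$ and $q$ factor through $G=\Gal(M/k)$. On $\Gamma_M$ we have $d=1$ and $q=q(1)=0$. So $U_v$ contains $N_{M/k}(M_v^\times)$, and $\varphi_v$ vanishes on this group. In particular $U_v$ is open of finite index, and the sum above is finite.

\begin{prop}\label{law to norm}
Let $\cN$ be defined by a reciprocity law, and let $M$ be as above. Then $\cN_M^\loc\subseteq\cN$. Moreover there is a weighted multinorm $\nu$ on an algebra $L$ with the following properties.
\begin{enumerate}
\item $\nu(L_v^\times)=U_v$ for all $v$.
\item $\nu(L^\times)$ is a subgroup of finite index of $\cN$, and it contains $N_{M/k}(M^\times)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from the remarks above. For $g\in G$ let $K_g$ be the fixed field of $g$ in $M$. Set $L=\prod_{g\in G}K_g$, and give $K_g$ the weight $d(g)$. The factor $K_1=M$ has weight $1$, so $\nu$ is a weighted multinorm and $\nu(L^\times)\supseteq N_{M/k}(M^\times)$.

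The group $\nu(L_v^\times)$ corresponds to the subgroup generated by the $h^{d(g)}$, where $g\in G$, $h\in\Gamma_v$, and the image of $h$ in $G$ is conjugate to a power of $g$. For such a pair, $d(h)$ divides $d(g)$. We may also take for $g$ the image of $h$. This proves (1).

For $h\in\langle g\rangle$ set
\[
\psi_g(h)=\frac{d(g)}{d(h)}\,q(h).
\]
Let $h\in\Gamma_v$ and $\gamma\in\Gamma$, and suppose that $\gamma h\gamma^{-1}$ maps into $\langle g\rangle$. By (R2),
\begin{equation}\label{e:psi}
\psi_g(\gamma h\gamma^{-1})=d(g)\varphi_v(h).
\end{equation}
By Chebotarev's theorem, $\langle g\rangle$ is the image of a conjugate of some $\Gamma_v$. So (\ref{e:psi}) shows that $\psi_g$ is a homomorphism on $\langle g\rangle=\Gal(M/K_g)$. It also shows that the component of $\psi_g$ above any $v$ is $\varphi_v\circ N_{K_g/k}^{d(g)}$. Global reciprocity in the fields $K_g$ now gives $\sum_v\varphi_v(\nu(x))=0$ for all $x\in L^\times$. Hence $\nu(L^\times)\subseteq\cN$. The index is finite because $\prod_{v\in S}k_v^\times/U_v$ and $\sha^1(k,T_\nu)$ are finite.
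\end{proof}

\begin{prop}\label{norm to law}
Let $\nu$ be a weighted multinorm on $L$. Suppose that $\cN\subseteq k^\times$ contains $\nu(L^\times)$ as a subgroup of finite index, and that $\cN\subseteq\nu(L_v^\times)$ for all real $v$. Then $\cN$ is defined by a reciprocity law with $U_v=\nu(L_v^\times)$ for all $v$. If $v$ is a finite place unramified in $L$, with Frobenius element $g$, then $[k_v^\times:U_v]=d(g)$.
\end{prop}

\begin{proof}
Let $\Xi=\Hom_k(L,k_s)$. For $\xi\in\Xi$, let $a_\xi$ be the weight of the corresponding factor, and let $\Gamma_\xi$ be the stabilizer of $\xi$. Let $e_\xi(g)$ be the length of the orbit of $\xi$ under $g$. Set
\[
d(g)=\gcd_{\xi\in\Xi}\ a_\xi e_\xi(g).
\]
This class function satisfies (R1). The group $\nu(L_v^\times)$ corresponds to the subgroup of $\Gamma_v^{\mathrm{ab}}$ generated by the $h^{a_\xi}$ with $h\in\Gamma_v\cap\Gamma_\xi$. Each such element is a power of $h^{d(h)}$. Conversely $g^{d(g)}$ is a product of powers of the elements $(g^{e_\xi(g)})^{a_\xi}$. So $U_v=\nu(L_v^\times)$. The formula for the index at unramified places follows from the definition of $d$.

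Choose generators of $\Psi/\nu^*\fX(k)$, and regard them as one family $\psi$ with values in $V=(\rat/\ent)^r$. Choose $\varphi_v$ as in (\ref{e:local}). The family $\psi$ gives homomorphisms $\psi_\xi:\Gamma_\xi\to V$, compatible with conjugation. Condition (\ref{e:local}) says that $\psi_\xi=a_\xi\varphi_v$ on $\Gamma_v\cap\Gamma_\xi$.

For $g\in\Gamma$ write $d(g)=\sum_\xi b_\xi a_\xi e_\xi(g)$ with $b_\xi\in\ent$, and set
\[
q(g)=\sum_\xi b_\xi\,\psi_\xi\big(g^{e_\xi(g)}\big).
\]
If $g\in\Gamma_v$, the right hand side equals $d(g)\varphi_v(g)$, so it does not depend on the $b_\xi$. The action on $\Xi$ and all the $\psi_\xi$ factor through one finite quotient of $\Gamma$. By Chebotarev's theorem, $q$ is therefore a well-defined class function. It satisfies (R2).

Let $c_1,\dots,c_s$ generate $\cN$ modulo $\nu(L^\times)$. Let $S$ be the set of places $v$ at which some $c_i$ is not in $U_v$. This is a finite set of finite places. Let $\cN_S\supseteq\cN$ be the group of $c\in k^\times$ which lie in $U_v$ for all $v\notin S$. Consider
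\[
\beta:\cN_S\to B=V\times\prod_{v\in S}k_v^\times/U_v,\qquad\beta(c)=\Big(\sum_v\varphi_v(c),\,(c)_{v\in S}\Big).
\]
By Proposition \ref{duality} the kernel of $\beta$ is $\nu(L^\times)$. So $\beta(\cN)$ is finite, and $\cN$ is its inverse image.

Choose a homomorphism $\iota:B\to(\rat/\ent)^{r'}$ with kernel $\beta(\cN)$. Let $\pi_v$ be the natural map from $k_v^\times$ to $\prod_{w\in S}k_w^\times/U_w$ if $v\in S$, and the trivial map otherwise. Then $d$, $\iota\circ(q,0)$, the maps $\iota\circ(\varphi_v,\pi_v)$ and $S$ form a reciprocity law which defines $\cN$.
\end{proof}

\section{The existence theorem}

\subsection{Adjoining one element}

By Proposition \ref{law to norm}, a group defined by a reciprocity law is generated by a toric subgroup and finitely many further elements. We now show that such an element can be adjoined without adding anything unwanted.

\begin{prop}\label{adjoin}
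Let $M/k$ be a finite Galois extension, and let $c\in k^\times$ be positive at all real places. There is a toric subgroup $\cN_c$ which meets $c\,N_{M/k}(M^\times)$ and is contained in $c^\ent\,\cN_M^\loc$.
\end{prop}

\begin{proof}
Set $n=[M:k]$. Choose a finite place $v_1$ which splits completely in $M$, with $v_1\nmid2n$ if $k$ is a number field. By weak approximation we may multiply $c$ by a totally positive norm from $M$ so that $v_1(c)=1$.

Let $S_1$ be the set of places at which $c$ is not a local norm from $M$. It is a finite set of finite places. Apply Lemma \ref{local degrees} to $M$, $S_1$ and $n^2$. Let $\mathcal F$ be the set of fixed fields of the cyclic subgroups of $\Gal(M'/k)$. Let $S$ be a finite set containing $S_1$, the archimedean places, the places ramified in $M'$, and the places where $c$ is not a unit.

Consider the finite group
\[
B=\prod_{v\in S}k_v^\times/N_{M/k}(M_v^\times),
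\]
which is killed by $n$. Let $\Theta$ be the group of characters $\theta=(\theta_v)_{v\in S}$ of $B$ which vanish on $c$. For each $\theta\in\Theta$ choose $\chi^\theta\in\fX(k)$ as in Lemma \ref{slot}, and let $K_\theta$ be the cyclic extension cut out by $\chi^\theta$.

Define $\cN_c$ to be the group of $t\in k^\times$ for which all the equations
\begin{equation}\label{e:adjoin}
N_{MF/F}(x_F)=t,\qquad N_{K_\theta F/F}(x_{F,\theta})=t\qquad(F\in\mathcal F,\ \theta\in\Theta)
\end{equation}
are soluble. With $t$ as a variable, each equation defines an extension of $\Gm$ by the Weil restriction of a norm-one torus. So $\cN_c$ is a finite intersection of toric subgroups, and it is toric.

We show that $c\in\cN_c$. Let $F\in\mathcal F$. The invariants of $(\chi^\theta,c)$ vanish outside $S$ by Lemma \ref{slot}. They vanish on $S\setminus S_1$ because $c$ is a local norm from $M$ there. On $S_1$ they are killed by $n$, which divides the local degrees of $F$. Hence $F$ splits $(\chi^\theta,c)$, that is, $c$ is a norm from $K_\theta F$ to $F$.

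Next set $F_0=M\cap F$. The extension $M/F_0$ is cyclic, of degree dividing $n$. Let $\chi\in\fX(F_0)$ be a character which cuts it out. The invariants of $(\chi,c)$ vanish at the places not above $S_1$, since a local norm from $M$ remains a local norm after base change. Above $S_1$ the local degrees of $F/F_0$ are divisible by $n$. So $F$ splits $(\chi,c)$, and $c$ is a norm from $MF$ to $F$. Thus $c\in\cN_c$.

Now let $t\in\cN_c$ and $v\notin S$. The decomposition group of $v$ in $M'/k$ is cyclic. Its fixed field lies in $\mathcal F$ and embeds in $k_v$. So (\ref{e:adjoin}) shows that $t$ is a local norm from $M$ at $v$, and that $\chi^\theta_v(t)=0$ for all $\theta$. By global reciprocity,
\[
\sum_{v\in S}\theta_v(t)=0\quad\text{for all }\theta\in\Theta.
\]
As $\Theta$ is the annihilator of $c$ in the dual of $B$, there is $j\in\ent$ such that $t=c^j$ in $B$. Then $tc^{-j}$ is a local norm from $M$ at the places of $S$. Outside $S$ both $t$ and $c$ are local norms. Hence $tc^{-j}\in\cN_M^\loc$.
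\end{proof}

\subsection{The toric subgroups}

\begin{theo}\label{existence}
Let $k$ be a global field and let $\cN$ be a subgroup of $k^\times$. The following are equivalent.
\begin{enumerate}
\item $\cN$ is toric.
\item There is a weighted multinorm $\nu$ on an \'etale algebra $L$ such that $\nu(L^\times)$ is a subgroup of finite index of $\cN$, and $\cN\subseteq\nu(L_v^\times)$ for all real places $v$.
\item $\cN$ is defined by a reciprocity law.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $\cN=\lambda(E(k))$ is toric. Choose $R\to E$ as in (T3). The image of $R(k)$ has finite index in $E(k)$, and $R(k_v)\to E(k_v)$ is surjective for real $v$. The composite $R\to\Gm$ has the form $\prod N_{K_i/k}^{a_i}$ with $a_i\in\ent$. Its kernel is a torus, so the $a_i$ have greatest common divisor $1$. Drop the factors with $a_i=0$ and invert the variables with $a_i<0$. We obtain a weighted multinorm as in (2).

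By Proposition \ref{norm to law}, (2) implies (3).

Assume (3), and take $M$ and $\nu$ as in Proposition \ref{law to norm}. Let $c_1,\dots,c_s$ generate $\cN$ modulo $\nu(L^\times)$. They lie in $\nu(L_v^\times)$ for real $v$. By weak approximation in $L$ we may take them totally positive. Consider the toric subgroup
\[
\cN'=\nu(L^\times)\,\cN_{c_1}\cdots\cN_{c_s},
\]
with $\cN_{c_i}$ as in Proposition \ref{adjoin}. Since $\cN_M^\loc\subseteq\cN$, we have $\cN'\subseteq\cN$. Since $N_{M/k}(M^\times)\subseteq\nu(L^\times)$, each $c_i$ lies in $\cN'$. Hence $\cN=\cN'$ is toric.
\end{proof}

Let $\Lambda(k)$ be the group of class functions $q:\Gamma\to\rat/\ent$ whose restriction $q_v$ to every $\Gamma_v$ is a homomorphism. It contains $\fX(k)$. For $q\in\Lambda(k)$ and $c\in k^\times$ set $\varphi_q(c)=\sum_vq_v(c)$.

\begin{coro}\label{finite index}
We have the following.
\begin{enumerate}
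\item The map $\Phi\mapsto\cN_\Phi=\bigcap_{q\in\Phi}\ker\varphi_q$ is a bijection from the finite subgroups of $\Lambda(k)/\fX(k)$ to the toric subgroups of finite index of $k^\times$. The group $k^\times/\cN_\Phi$ is dual to $\Phi$.
\item Let $K/k$ be a finite separable extension. Then $N_{K/k}(K^\times)\subseteq\ker\varphi_q$ if and only if $q$ is a homomorphism on $\Gamma_K$.
\item If a toric subgroup $\lambda(E(k))$ has finite index, then it is dense in every $k_v^\times$, and the equation $\lambda(x)=c$ is locally soluble for every $c\in k^\times$.
\end{enumerate}
\end{coro}

\begin{proof}
If $q\in\fX(k)$, then $\varphi_q=0$. Conversely, suppose that $\varphi_q=0$. Then the $q_v$ define a character of $C_k$, so they are the components of some $\chi\in\fX(k)$. By Chebotarev's theorem $q=\chi$. Thus $q\mapsto\varphi_q$ embeds $\Lambda(k)/\fX(k)$ in the group of characters of $k^\times$. The same statement over $K$ gives (2), because $\varphi_q\circ N_{K/k}$ is the character attached to $q|_{\Gamma_K}$.

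It follows that $\Phi$ is the character group of $k^\times/\cN_\Phi$, so the map in (1) is injective. The group $\cN_\Phi$ is defined by a reciprocity law with $d=1$. It is toric by Theorem \ref{existence}.

Now let $\cN=\lambda(E(k))$ be toric of finite index. Take $\nu$ as in the first paragraph of the proof of Theorem \ref{existence}, and take the reciprocity law of Proposition \ref{norm to law}. By weak approximation, the finite group $k^\times/\nu(L^\times)$ maps onto every finite product of the groups $k_v^\times/U_v$. So $U_v=k_v^\times$ for almost all $v$. By Chebotarev's theorem $d=1$, and hence $U_v=k_v^\times$ for all $v$. By (R2) the coordinates of $q$ lie in $\Lambda(k)$, and $\cN$ is the common kernel of their characters. This completes the proof of (1). Finally $\nu(L^\times)$ is dense in $\nu(L_v^\times)=k_v^\times$, and $\nu$ factors through $\lambda$. This gives (3).
\end{proof}

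\section{Examples}

Let $M/k$ be a Galois extension all of whose decomposition groups are cyclic. Then a class function $q$ on $\Gal(M/k)$ lies in $\Lambda(k)$ as soon as $q(g^j)=jq(g)$ for all $g$ and $j$.

\begin{example}\label{ex:bicyclic}
Let $M/k$ be as above, with group $G=(\ent/p)^2$. For $k=\rat$ and $p=3$ one can take the compositum of the cyclic cubic fields of conductors $7$ and $181$.

The functions $G\to\frac1p\ent/\ent$ which are linear on each of the $p+1$ lines form a group of order $p^{p+1}$. Their image $\Phi$ in $\Lambda(k)/\fX(k)$ is isomorphic to $(\ent/p)^{p-1}$. This is the group obtained in \cite{BLP} \S 8 and \cite{Le} for the product of the $p+1$ subfields of $M$ of degree $p$.

Suppose that $p\geq3$, and let $q$ be one of these functions which is not linear. By Corollary \ref{finite index}, $\ker\varphi_q$ is a toric subgroup of index $p$. We claim that it is not the image of any weighted multinorm. Suppose that $N_{K/k}(K^\times)^a\subseteq\ker\varphi_q$. Then $aq$ is a homomorphism on $\Gamma_K$. So either $p$ divides $a$, or the image of $\Gamma_K$ in $G$ lies in a line. In both cases $N_{K/k}(K^\times)^a$ lies in $\cN_\Phi$, which has index $p^{p-1}>p$. This proves the claim. So systems of equations are needed in Theorem \ref{existence}.
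\end{example}

\begin{example}
Let $k=\rat$. Let $p_1,\dots,p_r$ be distinct primes congruent to $1$ modulo $4$, each a square modulo the others. The field $M=\rat(\sqrt{p_1},\dots,\sqrt{p_r})$ has Galois group $(\ent/2)^r$. The decomposition group at $p_i$ is the $i$-th coordinate axis, so all decomposition groups are cyclic.

Set $q(g)=\frac12$ if $g$ has at least two nonzero coordinates, and $q(g)=0$ otherwise. Let $\Sigma$ be the set of primes which are inert in at least two of the fields $\rat(\sqrt{p_i})$. It has density $1-(r+1)2^{-r}$, and
\[
\varphi_q(c)=\frac12\sum_{\ell\in\Sigma}v_\ell(c).
\]
By Corollary \ref{finite index} there is a system $\lambda(x)=c$ which is locally soluble for every $c\in\rat^\times$, and which has a rational solution exactly when $\sum_{\ell\in\Sigma}v_\ell(c)$ is even. For $(p_1,p_2)=(13,17)$ we recover the character of Serre and Tate.

The set $\Sigma$ cannot be replaced by the set of all primes. Indeed, a toric subgroup of $\rat^\times$ contains some $\cN_{M'}^\loc$, and so it contains prime numbers. Hence the kernel of the Liouville function is not toric.
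\end{example}

\begin{example}
Congruence conditions do not define toric subgroups of finite index. For instance, the group of $c\in\rat^\times$ with $v_2(c)$ even is not toric, by Corollary \ref{finite index} (3).

The condition at the real places in Theorem \ref{existence} (2) cannot be omitted. Let $\cN_0$ be the group of norms from $\rat(i)$. The group $3^\ent\cN_0$ is toric by the theorem. Suppose that $\pm\cN_0$ were toric, and take the reciprocity law of Proposition \ref{norm to law}. For almost all primes $\ell$, the group $U_\ell$ is the closure of $\cN_0$ in $\rat_\ell^\times$. So $d(g)=2$ whenever $g$ acts nontrivially on $\rat(i)$. This applies to complex conjugation, so $U_\infty=\mathbb R_{>0}$. This contradicts $-1\in\pm\cN_0$.
\end{example}

\end{document}
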